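\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Toric parametrizations of Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E08, 14J45, 14M25; Secondary 14M20, 13F60.}
\keywords{Log Calabi--Yau pairs, coregularity, toric models, cluster type, unirationality}

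\begin{abstract}
A toric parametrization of a log Calabi--Yau pair $(X,D)$ is a dominant morphism from an algebraic torus to $X\setminus D$.
We prove a specialization theorem for toric parametrizations.
We apply it to a family of pairs of coregularity zero on Fano complete intersections of any multidegree and any dimension at least three.
A very general such pair admits a toric parametrization only if $X$ is a quadric.
We also construct pairs on $\pp^n$, for every $n\geq 3$, that admit a toric model but no toric parametrization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are many ways to show that a complex Fano variety is not rational.
Excluding parametrizations of all degrees at once is a much harder problem.
The same contrast appears for log Calabi--Yau pairs $(X,D)$, where the algebraic torus takes the place of projective space.
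Loginov, Moraga, and Vasilkov proved that a general rational smooth Fano threefold carries a boundary with a toric model~\cite{LMV24}.
In all but one of these families, the boundary can be chosen so that its complement contains a torus~\cite{AFMY26}.
Both results concern parametrizations of degree one.

In this article, we allow arbitrary degree.
A \emph{toric parametrization} of $(X,D)$ is a dominant morphism $\gm^N\to X\setminus D$.
If $X\setminus D$ is affine, this is an embedding of its coordinate ring into a ring of Laurent polynomials.
The natural candidates are the pairs of index one and coregularity zero.
On a smooth surface, all of them admit a toric parametrization~\cite{GHK15}.
We show that this fails in every higher dimension, already for complete intersections.

Fix integers $n\geq 3$, $k\geq 1$, and $d_1,\dots,d_k\geq 2$ such that $r:=n+k+1-\sum d_i$ is positive.
Denote the coordinates of $\pp^{n+k}$ by $y_0,\dots,y_{r-1}$ and $x_{ij}$, where $1\leq i\leq k$ and $1\leq j\leq d_i$.
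Consider forms
\begin{equation}\label{eq:monoidal}
F_i=x_{i1}x_{i2}\cdots x_{id_i}+f_i+\sum_{l=0}^{r-1}y_lG_{il}
\end{equation}
of degree $d_i$.
Here, the $G_{il}$ are arbitrary, and $f_i$ is a form in the $x$-variables other than $x_{i1},x_{i+1,1},\dots,x_{k1}$.
We call
\[
X=\{F_1=\dots=F_k=0\},\qquad D=X\cap\{y_0\cdots y_{r-1}=0\}
\]
a \emph{monoidal pair}.
Thus, $D$ is an anticanonical sum of hyperplane sections, and the shape of~\eqref{eq:monoidal} forces their intersection to be maximally degenerate.
For a cubic or an intersection of two quadrics, a general monoidal pair is simply a general $X$ with general hyperplane sections through a nodal linear section of dimension one.

\begin{introthm}\label{introthm:ci}
Let $(X,D)$ be a very general monoidal pair of dimension $n\geq 3$.
Then, $(X,D)$ is a log Calabi--Yau pair of index one and coregularity zero.
It admits a toric parametrization if and only if $X$ is a quadric.
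\end{introthm}

The variety $X\setminus D$ in Theorem~\ref{introthm:ci} is smooth and affine.
The variety $X$ is smooth whenever $r\geq k$, for instance, if it is a hypersurface or an intersection of two quadrics.
The latter are rational, so the obstruction does not come from the birational type of $X$.
It does not come from the crepant birational type of $(X,D)$ either.

\begin{introthm}\label{introthm:models}
The following pairs admit a toric model but no toric parametrization:
\begin{enumerate}
\item the pair $(\pp^n,D)$, for every $n\geq 3$, where
\[
D=\big\{x_0x_4\cdots x_n\big(x_1x_2x_3-x_0(x_1^2+x_2^2+x_3^2)\big)=0\big\};
\]
\item the pair $(\pp^3,D)$, where $D$ is the irreducible quartic
\[
x_0x_1x_2x_3+x_0^2Q+ax_1^4+bx_0x_2^3=0
\]
and the quadratic form $Q$ and the constants $a,b$ are very general; and
\item a very general monoidal pair on an intersection of two quadrics in $\pp^5$.
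\end{enumerate}
\end{introthm}

These theorems exclude morphisms, and Theorem~\ref{introthm:models} shows that they do not extend to rational maps.
In particular, they say nothing about the unirationality of $X$.
We have not been able to decide whether every pair of index one and coregularity zero receives a dominant crepant \emph{rational} map from a toric pair (see Question~\ref{quest:rational}).

\subsection{Toric models and cluster type}
Ducat proved that every pair $(\pp^3,D)$ of index one and coregularity zero has a toric model~\cite{Du24}, while Kaloghiros found threefold pairs of this kind on irrational varieties~\cite{Ka20}.
The stronger notion of cluster type was introduced by Enwright, Figueroa, and Moraga~\cite{EFM24}; see~\cite{Mor26} for a survey.
If $(X,D)$ is of cluster type and $X\setminus D$ is affine, then $(X,D)$ has a toric parametrization of degree one.
Pairs that have a toric model and are not of cluster type are studied in~\cite{EFM24,AFMY26,MO26}.
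These are the results closest to Theorem~\ref{introthm:models}.

Our conclusion is stronger than the failure of the cluster type property.
For the non-parametrizable pairs above, the ring $\oo(X\setminus D)$ is not a subring of any Laurent polynomial ring.
Hence, it is not contained in any cluster algebra or Laurent phenomenon algebra, and no affine variety that contains a dense torus dominates $X\setminus D$.
We know of no earlier smooth affine examples of coregularity zero with this property.

\subsection{Specialization}
The main tool is the following theorem.
Logarithmic forms and iterated residues are recalled in Section~\ref{sec:prelim}.

\begin{introthm}\label{introthm:spec}
Let $\mathcal U\to B$ be an affine morphism of finite type to a smooth variety, and let $b\in B$ be a closed point.
Let $\mathcal U^\circ\subset \mathcal U$ be an open subset that is smooth of relative dimension $n$ over $B$, and let $\omega$ be a nowhere vanishing relative $n$-form on $\mathcal U^\circ$.
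Assume that:
\begin{enumerate}
\item the fiber $U_b$ and the generic fiber are geometrically irreducible and contained in $\mathcal U^\circ$; and
\item on the geometric generic fiber, $\omega$ is logarithmic and has an iterated residue in $\qq^*$.
\end{enumerate}
If $U_b$ admits no toric parametrization, then neither does a very general fiber.
\end{introthm}

Rationality specializes by the work of Kontsevich and Tschinkel~\cite{KT19}.
Chambert-Loir, Kontsevich, and Tschinkel extended this to birational maps that preserve logarithmic volume forms~\cite{CLKT23}.
The cluster type property in families is studied in~\cite{JM24,MZ25}.
In Theorem~\ref{introthm:spec}, the degree of the parametrization is arbitrary, and its limit has to be regular on the whole torus.
The proof is an elementary form of the principle that a volume form singles out the valuations of minimal weight, which goes back to Kontsevich and Soibelman (see~\cite{MN15}).

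\subsection{The approach}
All our families degenerate to the product of a torus and the threefold
\[
W:=\{(x,y,z)\in\af^3 \mid h(x,y,z)\neq 0\},\qquad h:=x^2+y^2+z^2-xyz.
\]
This is the complement of the Markov cubic.
A dominant morphism $\gm^3\to W$ would preserve the volume form up to a constant, so it would be \'etale.
It would also pull $h$ back to a monomial.
Therefore, a torus would dominate the smooth locus of the Cayley cubic $\{h=4\}$.
A double cover shows that this is impossible.
Finite covers are used in a related way to obstruct the cluster type property in~\cite[Lemma 2.19]{MO26}.

A general member of our families need not contain a Cayley cubic, and it may have no non-constant units.
Theorem~\ref{introthm:spec} transfers the obstruction to it.
The degenerations are obtained by discarding monomials, as in the work of Nicaise and Ottem on stable rationality~\cite{NO22}.

We prove Theorem~\ref{introthm:spec} in Section~\ref{sec:spec} and treat $W$ in Section~\ref{sec:markov}.
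Theorems~\ref{introthm:ci} and~\ref{introthm:models} are proved in Sections~\ref{sec:ci} and~\ref{sec:models}.

\section{Preliminaries}\label{sec:prelim}

In this section, the ground field $\Bbbk$ is algebraically closed of characteristic zero.
Elsewhere, we work over $\cc$, except when passing to generic fibers.
We write $t_1,\dots,t_n$ for the coordinates of $\gm^n$ and set
\[
\Omega_n:=\dlog t_1\wedge\dots\wedge\dlog t_n.
\]

\subsection{Logarithmic forms}
Let $L/\Bbbk$ be a function field of transcendence degree $n$, and let $\omega\in\Omega^n_{L/\Bbbk}$ be non-zero.
A \emph{divisor over $L$} is a prime divisor on a normal model of $L$.
The form $\omega$ is \emph{logarithmic} if it has at most a simple pole along every divisor over $L$.
If $\omega$ has a simple pole along $E$, then its residue ${\rm Res}_E\,\omega$ is a non-zero top form of $\Bbbk(E)$.
By adjunction on a log resolution, residues of logarithmic forms are logarithmic.
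An \emph{iterated residue} of $\omega$ is an element of $\Bbbk^*$ obtained by taking $n$ successive residues along simple poles.

\begin{lemma}\label{lem:residues}
Let $L'/L$ be a finite extension, and let $\omega'$ be the pull-back of $\omega$.
\begin{enumerate}
\item If $\omega$ is logarithmic, then so is $\omega'$.
\item If $\rho$ is an iterated residue of $\omega$, then $m\rho$ is an iterated residue of $\omega'$ for some integer $m>0$.
\item The form $\Omega_n$ is logarithmic, and its iterated residues are integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Every divisor $E'$ over $L'$ lies over a divisor $E$ over $L$, and every $E$ arises in this way.
Let $e$ be the ramification index.
Let $\pi$ be a uniformizer of $E$, and let $z_2,\dots,z_n$ lift a transcendence basis of $\Bbbk(E)$.
The form $\dlog\pi\wedge dz_2\wedge\dots\wedge dz_n$ has a simple pole along both $E$ and $E'$.
Its residues are $dz_2\wedge\dots\wedge dz_n$ and $e\,dz_2\wedge\dots\wedge dz_n$, respectively.
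Writing $\omega$ as a multiple of this form gives (1), and (2) follows by induction on $n$.

For (3), consider integral combinations of forms $\dlog g_1\wedge\dots\wedge\dlog g_n$ with $g_i\in L^*$.
Write each $g_i$ as a unit times a power of $\pi$.
We see that such a combination has at most a simple pole along $E$, and that its residue is a combination of the same kind.
We conclude by induction.
\end{proof}

\subsection{Log Calabi--Yau pairs and coregularity}
A \emph{log Calabi--Yau pair of index one} is a projective log canonical pair $(X,D)$ with $K_X+D\sim 0$.
Equivalently, $X$ is normal and projective, $D\geq 0$, and $D=-{\rm div}(\omega)$ for a logarithmic form $\omega$.
The \emph{coregularity} of $(X,D)$ is the smallest dimension of a stratum of a dlt modification.

If $\omega$ has an iterated residue, then $(X,D)$ has coregularity zero.
Indeed, a divisor $E$ along which $\omega$ has a pole appears on some dlt modification.
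The pair obtained by adjunction to $E$ is dlt, it is defined by ${\rm Res}_E\,\omega$, and its strata are strata of the modification.
The claim follows by induction on the dimension.

The pair $(X,D)$ has a \emph{toric model} if it is crepant birational to $\pp^n$ with its toric boundary.
This means that a birational map $\gm^n\dashrightarrow X$ pulls $\omega$ back to a constant multiple of $\Omega_n$.

\subsection{Toric parametrizations}

\begin{definition}
A \emph{toric parametrization} of a variety $U$ is a dominant morphism $\gm^N\to U$, for some $N$.
A toric parametrization of a pair $(X,D)$ is a toric parametrization of $X\setminus D$.
\end{definition}

\begin{lemma}\label{lem:dimension}
If an $n$-dimensional variety $U$ admits a toric parametrization, then it admits one with $N=n$.
\end{lemma}

\begin{proof}
At a general point of $\gm^N$, the differential has rank $n$.
Hence, it has rank $n$ on the span of some $n$ coordinate directions.
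Restrict to the translate of the corresponding subtorus through this point.
\end{proof}

\begin{lemma}\label{lem:etale}
Let $U$ be a smooth $n$-dimensional variety with a regular logarithmic $n$-form $\omega\neq 0$.
Let $f\colon\gm^n\to U$ be a dominant morphism.
Then, $f^*\omega=c\,\Omega_n$ for some $c\in\Bbbk^*$, and $f$ is \'etale.
If $\omega$ has an iterated residue in $\qq^*$, then $c\in\qq^*$.
\end{lemma}

\begin{proof}
Write $f^*\omega=g\,\Omega_n$, where $g$ is a non-zero Laurent polynomial.
If a non-constant monomial appears in $g$, then $g$ has a pole along some toric divisor.
Then, $g\,\Omega_n$ has a pole of order at least two, which contradicts Lemma~\ref{lem:residues}(1).
Thus, $g=c$ is a constant.
As $f^*\omega$ vanishes nowhere, the differential of $f$ is everywhere invertible.

Let $\rho\in\qq^*$ be an iterated residue of $\omega$.
By Lemma~\ref{lem:residues}(2) and (3), we have $m\rho=cm'$ for non-zero integers $m$ and $m'$.
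Hence, $c\in\qq^*$.
\end{proof}

\section{Specialization of toric parametrizations}\label{sec:spec}

The limit of a family of parametrizations may be undefined or fail to be dominant.
In this section, we show that the volume form selects a translation of the torus after which neither problem occurs.

\begin{proof}[Proof of Theorem~\ref{introthm:spec}]
We may assume that $B$ is affine.
Fix generators of the $\oo(B)$-algebra $\oo(\mathcal U)$.
Consider the morphisms from $\gm^n$ to the fibers for which these generators pull back to Laurent polynomials with exponents in a given finite set, and whose differential has generic rank $n$.
They are parametrized by a $B$-scheme of finite type, and there are countably many such schemes.
If none of them dominates $B$, then a very general fiber has no toric parametrization by Lemma~\ref{lem:dimension}.
Otherwise, the geometric generic fiber is dominated by $\gm^n$.
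We assume the latter and construct a toric parametrization of $U_b$.

\medskip
\noindent\textit{Step 1:} We pass to a discrete valuation ring.

Let $R=\cc[[\tau]]$ and $K=\cc((\tau))$.
Send local coordinates of $B$ at $b$ to algebraically independent elements of $\tau R$.
This defines a morphism ${\rm Spec}\,R\to B$ that maps the closed point to $b$ and the generic point to the generic point.
Set $V:=\mathcal U\times_B{\rm Spec}\,R$.
By assumption (1), the scheme $V$ is affine and smooth over $R$, with geometrically integral fibers.

The algebraic closure of $K$ is the union of the fields $\cc((\tau^{1/m}))$.
Thus, after replacing $\tau$ with a root, there is a dominant $K$-morphism
\[
f\colon\mathbb{G}^n_{m,K}\to V_K.
\]
By assumption (2) and Lemma~\ref{lem:etale}, we have
\begin{equation}\label{eq:multiplier}
f^*\omega=c\,\Omega_n\qquad\text{with } c\in\qq^*.
\end{equation}
In particular, $c$ is a unit of $R$.

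\medskip
\noindent\textit{Step 2:} We lift the special fiber to a valuation on the torus.

Let $A$ be the local ring of $V$ at the generic point of $U_b$.
It is a discrete valuation ring with uniformizer $\tau$.
Let $A'$ be a localization, at a maximal ideal, of the integral closure of $A$ in $K(t_1,\dots,t_n)$.
Then, $A'$ is a discrete valuation ring, and $\tau=u\pi^e$ for a unit $u$ and a uniformizer $\pi$ of $A'$.
Adjoining $\tau^{1/e}$ to the fraction field of $A'$ is the same as adjoining $u^{1/e}$, and this extension is unramified.
Hence, after replacing $\tau$ with $\tau^{1/e}$, we may assume that $\tau$ is a uniformizer of $A'$.
The residue characteristic is zero, so $A'$ is now a localization of an \'etale $A$-algebra.
It follows that $f^*\omega$ generates the free $A'$-module $\Omega^n_{A'/R}$.

\medskip
\noindent\textit{Step 3:} We show that this valuation is a Gauss valuation.

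Multiply each $t_i$ by a power of $\tau$, so that it becomes a unit of $A'$.
This is a translation of the torus, and it does not change $\Omega_n$.
By~\eqref{eq:multiplier} and Step 2, the form $\Omega_n$ generates $\Omega^n_{A'/R}$.
Let $\kappa=A'/\tau A'$, and let $\bar t_i\in\kappa^*$ be the class of $t_i$.
Reducing modulo $\tau$, we obtain
\[
d\bar t_1\wedge\dots\wedge d\bar t_n\neq 0\qquad\text{in }\Omega^n_{\kappa/\cc}.
\]
Thus, $\bar t_1,\dots,\bar t_n$ are algebraically independent over $\cc$.
Consequently, an element of $R[t_1^{\pm1},\dots,t_n^{\pm1}]$ that is not divisible by $\tau$ is a unit of $A'$.
This implies that
\begin{equation}\label{eq:gauss}
K[t_1^{\pm1},\dots,t_n^{\pm1}]\cap A'=R[t_1^{\pm1},\dots,t_n^{\pm1}].
\end{equation}

\medskip
\noindent\textit{Step 4:} We take the limit.

Let $g\in\oo(V)$.
Then, $f^*g$ is a Laurent polynomial over $K$, because $f$ is a morphism.
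It belongs to $A'$, because $g\in A$.
By~\eqref{eq:gauss}, the map $f^*$ sends $\oo(V)$ into $R[t_1^{\pm1},\dots,t_n^{\pm1}]$.
Its reduction modulo $\tau$ is a homomorphism
\[
\oo(U_b)\to\cc[t_1^{\pm1},\dots,t_n^{\pm1}].
\]
If $g$ does not vanish identically on $U_b$, then $g$ is a unit of $A$, and so $f^*g$ is a unit of $A'$.
Hence, this homomorphism is injective.
It defines a dominant morphism $\gm^n\to U_b$.
\end{proof}

\section{The complement of the Markov cubic}\label{sec:markov}

In this section, we give an obstruction that comes from a single singular fiber, and we apply it to $W$.

\begin{proposition}\label{prop:fiber}
Let $U$ be a smooth $n$-dimensional variety with a regular logarithmic $n$-form $\omega\neq 0$.
Let $p\colon U\to\gm^s$ be a dominant morphism.
Assume that a scheme-theoretic fiber $C$ of $p$ is isomorphic to $\gm^{n-s}/G$, where $G$ is a finite group that acts freely in codimension one, but not freely.
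Then, $U$ admits no toric parametrization.
\end{proposition}

\begin{proof}
Assume the contrary.
By Lemmas~\ref{lem:dimension} and~\ref{lem:etale}, there is an \'etale morphism $f\colon\gm^n\to U$.
The units of a Laurent polynomial ring are the monomials.
Hence, a dominant morphism between tori is a translate of a surjective homomorphism.
In particular, $p\circ f$ is smooth and surjective, and the connected components of its fibers are isomorphic to $\gm^{n-s}$.
Let $T$ be a connected component of $f^{-1}(C)$.
The morphism $T\to C$ is \'etale by base change.
Since $T$ is smooth, its image is a dense open subset of the smooth locus $C^{\rm sm}$.

Let $q\colon\gm^{n-s}\to C$ be the quotient morphism.
By purity of the branch locus, $q$ is \'etale over $C^{\rm sm}$.
Thus, points with non-trivial stabilizer map to singular points of $C$.
Let $T'$ be a connected component of $T\times_C\gm^{n-s}$.
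It is a connected finite \'etale cover of a torus, so it is a torus.
The projection $T'\to\gm^{n-s}$ is a dominant morphism between tori, so it is surjective.
However, its image lies in $q^{-1}(C^{\rm sm})$, which contains no point with non-trivial stabilizer.
This is a contradiction.
\end{proof}

Recall that $h=x^2+y^2+z^2-xyz$ and $W=\{h\neq 0\}\subset\af^3$.
Set $\omega_W:=dx\wedge dy\wedge dz/h$.

\begin{lemma}\label{lem:W-model}
There is a birational map $\gm^3\dashrightarrow W$ that pulls $\omega_W$ back to $\pm\Omega_3$.
In particular, $\omega_W$ is logarithmic.
\end{lemma}

\begin{proof}
Set $t_1=y/x$, $t_2=z/x$, and $t_3=h/x^2=1+t_1^2+t_2^2-xt_1t_2$.
These functions generate $\cc(x,y,z)$, and
\[
\omega_W=\frac{x^2\,dx\wedge dt_1\wedge dt_2}{x^2t_3}=-\frac{dt_3\wedge dt_1\wedge dt_2}{t_1t_2t_3}.\qedhere
\]
\end{proof}

The map in Lemma~\ref{lem:W-model} is not a morphism to $W$.
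It contracts the divisor $\{t_3=1+t_1^2+t_2^2\}$ to the origin of $\af^3$.

\begin{proposition}\label{prop:W}
For every $n\geq 3$, the variety $W\times\gm^{n-3}$ admits no toric parametrization.
\end{proposition}

\begin{proof}
By projecting to the first factor, it suffices to treat $W$.
The function $h$ defines a dominant morphism $W\to\gm$.
Its fiber $\{h=4\}$ is the Cayley cubic.
The morphism
\[
(a,b)\mapsto\big(a+a^{-1},\ b+b^{-1},\ ab+a^{-1}b^{-1}\big)
\]
identifies this cubic with the quotient of $\gm^2$ by $(a,b)\mapsto(a^{-1},b^{-1})$.
This involution has exactly four fixed points.
We conclude by Lemma~\ref{lem:W-model} and Proposition~\ref{prop:fiber}.
\end{proof}

\section{Fano complete intersections}\label{sec:ci}

We keep the notation of~\eqref{eq:monoidal} and write $m_i:=x_{i1}\cdots x_{id_i}$.
Let $B$ be the affine space of the coefficients of the $f_i$ and the $G_{il}$.
In the chart $y_0=1$, the complements $X\setminus D$ are the fibers of the closed subscheme
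\[
\mathcal U=\{F_1=\dots=F_k=0\}\subset B\times\af^{\sum d_i}\times\gm^{r-1}.
\]
Let $\Theta$ be the standard generator of $H^0(\pp^{n+k},\omega_{\pp^{n+k}}(n+k+1))$, and set
\[
\widetilde\omega:=\frac{\Theta}{F_1\cdots F_k\,y_0\cdots y_{r-1}}.
\]
Let $\mathcal U^\circ\subset\mathcal U$ be the locus where the relative Jacobian matrix of $F_1,\dots,F_k$ has rank $k$.
The Poincar\'e residue $\omega$ of $\widetilde\omega$ along $F_1=\dots=F_k=0$ is a nowhere vanishing relative $n$-form on $\mathcal U^\circ$.

The next two lemmas apply both to a general point and to the geometric generic point of $B$.

\begin{lemma}\label{lem:smooth}
A general $X$ is a normal irreducible complete intersection.
It is smooth away from one point of $D$, and it is smooth if $r\geq k$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\pp^{n+k}$ be the linear space on which all coordinates other than $x_{11},\dots,x_{k1}$ vanish.
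For each $i$, the forms $F_i-m_i$ make up a linear system without base points outside $\Lambda$.
By Bertini's theorem, the general $F_i$ meet transversally outside $\Lambda$.

For $i\geq 2$, the restriction of $F_i$ to $\Lambda$ is a general form in $x_{11},\dots,x_{i-1,1}$.
Hence, $X\cap\Lambda$ is the coordinate point $P$ at which only $x_{k1}$ is non-zero, and $P\in D$.
So $X$ is a complete intersection of dimension $n\geq 3$ with at most one singular point.
It is therefore normal and connected.
The coefficients of $dy_l$ in $dF_i$ at $P$ are the general constants $G_{il}(P)$.
Thus, $X$ is smooth at $P$ if $r\geq k$.
\end{proof}

\begin{lemma}\label{lem:maximal}
On a general $X$, the form $\omega$ is logarithmic and has an iterated residue equal to $\pm1$.
In particular, $(X,D)$ is a log Calabi--Yau pair of index one and coregularity zero.
\end{lemma}

\begin{proof}
At the origin of $B$, we have $F_i=m_i$, and the polar divisor of $\widetilde\omega$ is the toric boundary of $\pp^{n+k}$.
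Log canonicity is an open condition in a family of divisors on $\pp^{n+k}$.
Hence, $\widetilde\omega$ is logarithmic at a general point of $B$.
The form $\omega$ is obtained from it by taking $k$ successive residues, so $\omega$ is logarithmic.
By adjunction, ${\rm div}(\omega)=-D$.

Now, we work in the chart $x_{12}=1$.
Let $z_1,\dots,z_{n-r}$ be the remaining coordinates $x_{ij}$ with $j\geq 2$.
Let $Z\subset X$ be the locus where all the $y_l$ vanish and none of the $z_j$ does.
On $Z$, the equations $m_i+f_i=0$ can be solved successively for $x_{11},\dots,x_{k1}$.
Thus, the $z_j$ give an isomorphism $Z\simeq\gm^{n-r}$.

The matrix $(\partial F_i/\partial x_{j1})_{i,j}$ is triangular along $Z$, with diagonal entries $m_i/x_{i1}$.
Its determinant $J$ therefore restricts to $z_1\cdots z_{n-r}$ on $Z$.
It follows that the $y_l$ and the $z_j$ are \'etale coordinates on $X$ near $Z$, and
\[
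\omega=\pm\frac{z_1\cdots z_{n-r}}{J}\;\bigwedge_{l=0}^{r-1}\dlog y_l\wedge\bigwedge_{j=1}^{n-r}\dlog z_j.
\]
Taking residues along $y_0,\dots,y_{r-1}$, we get $\pm\Omega_{n-r}$ on $Z$.
This form has $\pm1$ as an iterated residue.
\end{proof}

\begin{lemma}\label{lem:degeneration}
Assume that $(d_1,\dots,d_k)\neq(2)$.
Then, there is a point $b\in B$ whose scheme-theoretic fiber $U_b$ is isomorphic to $W\times\gm^{n-3}$.
\end{lemma}

\begin{proof}
In the chart $y_0=1$, the polynomial $F_i$ may contain any monomial of total degree at most $d_i$ whose degree in the $x$-variables is less than $d_i$.
We specify one or two of the equations below, and we set $F_i=m_i-1$ for all the others.
These other equations, together with $y_1,\dots,y_{r-1}$, define a torus $T$.
Coordinates on $T$ are given by the $y_l$ and by the variables $x_{ij}$, with $j\geq 2$, that appear in these equations.

\medskip
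\noindent\textit{Case 1:} We have $d_a\geq 4$ for some $a$.

Set
\[
F_a=-x_{a4}\cdots x_{ad_a}\,h(x_{a1},x_{a2},x_{a3})-1.
\]
The only term of degree $d_a$ is $m_a$.
Solving for $x_{a4}$ gives $U_b\simeq W\times\gm^{d_a-4}\times T$.

\medskip
\noindent\textit{Case 2:} We have $d_a=3$ for some $a$.

Here, $\dim T=n-2\geq 1$.
Let $u$ be one of the coordinates of $T$, and set
\[
F_a=-h(x_{a1},x_{a2},x_{a3})-u.
\]
Solving for $u$ gives $U_b\simeq W\times\gm^{n-3}$.

\medskip
\noindent\textit{Case 3:} We have $d_1=\dots=d_k=2$ and $k\geq 2$.

We specify $F_1$ and $F_2$, so again $\dim T=n-2\geq 1$.
Let $u$ be one of the coordinates of $T$, and set
\[
F_1=x_{11}x_{12}-x_{21}-x_{22},\qquad F_2=x_{21}x_{22}-x_{11}^2-x_{12}^2-u.
\]
These have the form~\eqref{eq:monoidal}, with $f_1=0$ and $f_2=-x_{11}^2-x_{12}^2$.
After eliminating $x_{22}$ by the first equation, the second one reads $u=-h(x_{11},x_{12},x_{21})$.
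Thus, $U_b\simeq W\times\gm^{n-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:ci}]
The first statement follows from Lemmas~\ref{lem:smooth} and~\ref{lem:maximal}.

Assume that $X$ is not a quadric, and let $b$ be as in Lemma~\ref{lem:degeneration}.
The scheme $U_b$ is irreducible and smooth of dimension $n$, so it is contained in $\mathcal U^\circ$.
The same holds for the geometric generic fiber by Lemma~\ref{lem:smooth}.
Lemma~\ref{lem:maximal} gives assumption (2) of Theorem~\ref{introthm:spec}.
By Proposition~\ref{prop:W}, the fiber $U_b$ admits no toric parametrization.
Hence, neither does a very general fiber.

Assume that $X$ is a quadric, so that $r=n$.
The part of $F_1$ of degree two in the $x$-variables is $x_{12}(x_{11}+ax_{12})$ for some $a\in\cc$.
After a linear change of the coordinates that fixes the $y_l$, the equation becomes $vw=q(y_0,\dots,y_{n-1})$.
The open subset $\{v\neq 0\}$ of $X\setminus D$ is isomorphic to $\gm^n$.
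\end{proof}

\section{Pairs with toric models}\label{sec:models}

We use two known results on toric models.

\begin{theorem}[{\cite[Theorem 1.2]{Du24}, \cite[Lemma 3.6]{LMV24}}]\label{thm:known}
Let $(X,D)$ be a log Calabi--Yau pair of index one and coregularity zero.
Assume that either $X=\pp^3$, or $X$ is a smooth intersection of two quadrics in $\pp^5$ and $D$ is reducible.
Then, $(X,D)$ has a toric model.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{introthm:models}]
(1) In the chart $x_0=1$, we have $\pp^n\setminus D=W\times\gm^{n-3}$.
The divisor of the form $\omega_W\wedge\Omega_{n-3}$ on $\pp^n$ is $-D$.
The claim follows from Lemma~\ref{lem:W-model} and Proposition~\ref{prop:W}.

(2) Let $\Phi$ be the given quartic form, and let $B$ be the affine space of the triples $(Q,a,b)$.
If $ab\neq 0$, then $\Phi$ is irreducible.
This follows from Eisenstein's criterion at the prime $x_0$, applied to $\Phi$ as a polynomial in $x_1$.

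The family $\{\Phi\neq 0\}\subset B\times\pp^3$ is smooth and affine over $B$, and it carries the relative volume form $\omega=\Theta/\Phi$.
At the origin of $B$, the quartic is the toric boundary.
So $\omega$ is logarithmic at a general point of $B$.

Give $x_0,x_1,x_2,x_3$ the weights $7,1,-2,-6$.
Then, $x_0x_1x_2x_3$ has weight zero, and every other monomial of $\Phi$ has positive weight.
Write
\[
\omega=\pm\frac{\Omega_3}{1+g},\qquad\text{where } 1+g=\frac{\Phi}{x_0x_1x_2x_3}.
\]
The weights that are positive on all the monomials of $g$ form a non-empty open cone.
Choose a smooth three-dimensional cone whose rays lie inside it.
On the corresponding toric chart $\af^3$, the function $g$ is regular and vanishes at the origin.
Hence, $\omega$ has an iterated residue equal to $\pm1$.

A general pair $(\pp^3,D)$ thus has index one and coregularity zero, so it has a toric model by Theorem~\ref{thm:known}.
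The fiber over the point $Q=-(x_1^2+x_2^2+x_3^2)$, $a=b=0$ is $W$.
By Proposition~\ref{prop:W} and Theorem~\ref{introthm:spec}, a very general fiber admits no toric parametrization.

(3) Here, $r=k=2$.
So $X$ is smooth by Lemma~\ref{lem:smooth}, and $D$ is a sum of two hyperplane sections.
We conclude by Theorem~\ref{introthm:ci} and Theorem~\ref{thm:known}.
\end{proof}

\section{Examples and questions}

The first two examples show that the assumption $n\geq 3$ is needed, and that a toric parametrization does not imply a toric model.

\begin{example}
Let $(X,D)$ be a log Calabi--Yau pair of index one and coregularity zero on a smooth surface.
By~\cite[Proposition 1.3]{GHK15}, after blowing up nodes of the boundary, the pair becomes a blow-up of a toric pair at boundary points.
Hence, $X\setminus D$ contains $\gm^2$.
In particular, every smooth fiber of $h\colon W\to\gm$ contains a torus, although no torus dominates $W$.
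\end{example}

\begin{example}
Let $(X,D)$ be the quotient of $(\pp^1)^4$, with its toric boundary, by the inversion of the torus.
This pair has index one and coregularity zero, and the quotient map is a toric parametrization.
Its dual complex is $\mathbb{RP}^3$.
The dual complex is a crepant birational invariant~\cite{KX16}, so $(X,D)$ has no toric model.
\end{example}

The method also applies in weighted projective spaces.

\begin{example}\label{ex:weighted}
Give $y_0,y_1,x_1,x_2,x_3$ the weights $(1,1,1,1,2)$ or $(1,1,1,2,3)$.
Consider the hypersurface $X$ of degree four or six, respectively, given by
\[
x_1x_2x_3-x_3^2+x_2^3\,\ell(x_1,x_2)+y_0G_0+y_1G_1=0.
\]
Here, $\ell$ is a linear form in the first case and a constant in the second.
Let $D=\{y_0y_1=0\}$.
For general coefficients, $X$ is a smooth del Pezzo threefold of degree two or one, and the two components of $D$ are smooth and meet in a nodal curve.
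So $(X,D)$ is log canonical by inversion of adjunction.

In the chart $x_1=1$, the residue of the volume form on this curve is $\pm dx_2/(x_2-2x_3)$.
Its residues at the two branches of the node are $\pm1$.
In the chart $y_0=1$, the family contains the equation $-h(x_1,x_2,x_3)-y_1=0$, which defines $W$.
By Theorem~\ref{introthm:spec}, a very general pair $(X,D)$ admits no toric parametrization.
\end{example}

Proposition~\ref{prop:fiber} also gives examples on smooth Fano hypersurfaces defined over $\qq$.

\begin{example}
Let $G$ be a general quadratic form with rational coefficients, and let $X\subset\pp^4$ be the smooth cubic threefold
\[
x_1x_2x_3-y_0(x_1^2+x_2^2+x_3^2)+4y_0^3+(y_1-y_0)G=0.
\]
The divisor $D=\{y_0y_1=0\}$ consists of two smooth surfaces that meet in a triangle.
Thus, $(X,D)$ is log Calabi--Yau of coregularity zero.
The fiber of $y_1/y_0\colon X\setminus D\to\gm$ over $1$ is the Cayley cubic.
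By Proposition~\ref{prop:fiber}, the pair $(X,D)$ admits no toric parametrization over $\cc$.
\end{example}

Our arguments use that the parametrization is a morphism, both in Step 4 of Section~\ref{sec:spec} and in Proposition~\ref{prop:fiber}.
They leave the birationally invariant version of the problem open.

\begin{question}\label{quest:rational}
Let $(X,D)$ be a log Calabi--Yau pair of index one and coregularity zero, with volume form $\omega$.
Is there a dominant rational map $f\colon\gm^n\dashrightarrow X$ with $f^*\omega=c\,\Omega_n$?
\end{question}

A positive answer would imply that $X$ is unirational.
Our second question asks for a Torelli-free criterion in the spirit of L\"uroth's theorem.

\begin{question}
Let $(X,D)$ be a log Calabi--Yau pair of index one such that $X\setminus D$ is smooth, affine, and simply connected.
If $(X,D)$ admits a toric parametrization, is it of cluster type?
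\end{question}

\section{Table of pairs on smooth Fano threefolds}

The table summarizes our results for smooth Fano threefolds, with the families numbered as in~\cite{LMV24}.
Each row refers to a very general pair of the indicated form.
Other boundaries on the same threefold may behave differently.
The pairs in the first four rows have no toric model because the underlying threefolds are irrational.

\medskip
\begin{center}
\small
\begin{tabular}{|c|l|l|c|c|}
\hline
Family & Threefold & Boundary & Toric model & Parametrization\\
\hline
1.2 & quartic & Theorem~\ref{introthm:ci} & No & No\\
1.11 & del Pezzo, degree $1$ & Example~\ref{ex:weighted} & No & No\\
1.12 & del Pezzo, degree $2$ & Example~\ref{ex:weighted} & No & No\\
1.13 & cubic & Theorem~\ref{introthm:ci} & No & No\\
1.14 & two quadrics & Theorem~\ref{introthm:models}(3) & Yes & No\\
1.16 & quadric & Theorem~\ref{introthm:ci} & Yes & Yes\\
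1.17 & $\pp^3$ & Theorem~\ref{introthm:models}(2) & Yes & No\\
\hline
\end{tabular}
\end{center}

\end{document}
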